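\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\scshape\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\MO}{\mathrm{MO}^{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\topic}[1]{\medskip\noindent\textbf{$\bullet$ #1.}\par\nopagebreak\noindent\ignorespaces}

\title{\large\textbf{A Short Proof of Uniqueness for Active Scalars in\\
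Generalized Mean Oscillation Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In, Kim, Kim, and Lee recently proved that weak solutions of a large family of inviscid active scalar equations, including the Euler, $\alpha$-SQG, SQG, and IPM equations, are unique in mean oscillation spaces that give the velocity an Osgood modulus. We give a short proof of their theorem in its full generality. We write the Biot--Savart law as a superposition of smooth mean-zero kernels, one for each scale. At a single scale, one change of variables compares a function with a measure-preserving rearrangement of it, and integrating over the scales produces the Osgood modulus. This estimate replaces both main propositions of the original proof and needs no analysis of deformed annuli. It also shows that the extra hypothesis imposed on laws with a local term is redundant.
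\end{abstract}

\section{Introduction}

\subsection{Active Scalar Equations}

This note concerns uniqueness for the problem
\begin{equation}\label{AS}\tag{AS}
    \partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\calK[\theta],\qquad \theta|_{t=0}=\theta_0,
\end{equation}
on $[0,T]\times\R^2$, where the convolution operator $\calK$ turns the scalar $\theta$ into a divergence-free velocity $u$. The vorticity form of the Euler equations is of this type. So are the surface quasi-geostrophic (SQG) equation, the intermediate $\alpha$-SQG equations, and the incompressible porous media (IPM) equation.

The first uniqueness proofs for rough solutions were Eulerian. Yudovich used energy estimates to treat bounded and mildly unbounded vorticities \cite{Yud63,Yud95}. Vishik \cite{Vis99} reached borderline spaces of Besov type, and Azzam and Bedrossian \cite{AzB15} obtained BMO criteria for more general active scalars.

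Lagrangian proofs compare the particle trajectories of two solutions instead. For the Euler equations this method is developed in the book of Marchioro and Pulvirenti \cite{MP94}; see also Crippa and Stefani \cite{CS24}. Drivas and La \cite{DL25} carried it out in Yudovich classes with the uniform distance between the flows. In those classes the kernel can be estimated in absolute value. For more singular kernels, or under a bound on mean oscillation alone, its cancellation has to be used.

This was achieved by In, Kim, Kim, and Lee \cite{IKKL26}, whose theorem covers all the equations above at once. Their proof, the only one we know of, rests on two propositions. The first gives the modulus of continuity of the velocity. The second bounds the difference of two velocities by the distance between the two flows. Both are proved by cutting the plane into local, intermediate, and exterior regions, and then into dyadic annuli. In the second, the two flows pull each annulus back to two different sets. The symmetric differences are located by a geometric lemma, and a cancellation between neighboring annuli is needed to avoid losing a logarithm.

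We show that none of this is necessary if one decomposes the kernel smoothly and leaves the domain of integration whole. We keep the final comparison of flows from \cite{DL25,IKKL26}, and we use no result of either paper.

\subsection{Preliminaries}

The setting is that of \cite{IKKL26}. A subscript $t$ denotes evaluation at time $t$, and $B_r:=B(0,r)$. Constants $C$ depend only on $\calK$ and on the function $\varphi$ below.

\topic{Biot--Savart Laws}
Let $\bfv\in\R^2$, let $K\in C^\infty(\R^2\setminus\{0\};\R^2)$, and suppose that $\kappa(r):=\sup_{|z|=r}|K(z)|$ is positive. We make four assumptions.
\begin{enumerate}[label=(A\arabic*)]
    \item\label{A1} $\calK[f]=\bfv f+K*f$, where the convolution is a principal value, and $\calK[f]$ is defined and divergence-free for $f\in C^\infty\cap L^1$.
    \item\label{A2} $C^{-1}\kappa(r)\le\kappa(s)\le C\kappa(r)$ for $r/2\le s\le r<1$, and $\kappa\le C$ on $[1,\infty)$.
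    \item\label{A3} $K$ has mean zero on every circle centered at the origin.
    \item\label{A4} $|\nabla K(z)|\le C\kappa(|z|)/|z|$ for $z\ne0$.
\end{enumerate}
By \ref{A1} and the Banach--Steinhaus theorem, $\bfv\delta_0+\mathrm{p.v.}\,K$ is a distribution, and its divergence is zero.

\topic{Generalized Mean Oscillation Spaces}
Let $\varphi:(0,10]\to(0,\infty)$ satisfy
\begin{equation}\label{eq:doubling}
    C^{-1}\varphi(r)\le\varphi(s)\le C\varphi(r)\qquad\text{for } r/2\le s\le r\le10.
\end{equation}
Writing $\avg{f}_B$ for the average of $f$ over $B$, we let $\MO$ be the space of $f\in L^1_{\mathrm{loc}}(\R^2)$ with
\[
    [f]:=\sup_{x\in\R^2,\ 0<r\le10}\ \frac{1}{\pi r^2\varphi(r)}\int_{B(x,r)}\bigl|f-\avg{f}_{B(x,r)}\bigr|\ud y<\infty .
\]
We work in $X:=\MO\cap L^1(\R^2)$, with the translation-invariant norm $\nrm{f}_X:=[f]+\nrm{f}_{L^1}$.

\topic{The Osgood Condition}
For $d\ge0$ put
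\begin{equation}\label{eq:mu}
    \mu(d):=\int_0^1\min\{r,d\}\,\kappa(r)\varphi(r)\ud r .
\end{equation}
For $d\le1$ this equals $\int_0^d r\kappa\varphi\ud r+d\int_d^1\kappa\varphi\ud r$, which is the modulus of \cite{IKKL26}. Our last assumption is
\begin{equation}\label{B}\tag{B}
    \int_0^1\frac{\mathrm{d}r}{\mu(r)}=\infty .
\end{equation}
Since $\min\{r,d\}\ge r\min\{1,d\}$ for $r\le1$, we have
\begin{equation}\label{eq:mulower}
    \mu(d)\ge\mu(1)\min\{1,d\}.
\end{equation}
Thus \eqref{B} forces $\mu(1)<\infty$. It follows that $\mu$ is continuous and nondecreasing, and vanishes only at $0$.

\topic{Weak Solutions}
A function $\theta\in L^\infty([0,T];X)$ is a weak solution of \eqref{AS} if, with $u_t=\calK[\theta_t]$,
\begin{equation}\label{eq:weak}
    \int_0^T\!\!\int_{\R^2}\theta\,(\partial_t\zeta+u\cdot\nabla\zeta)\ud x\ud t+\int_{\R^2}\theta_0\zeta_0\ud x=0
    \qquad\text{for all }\zeta\in C_c^\infty([0,T)\times\R^2).
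\end{equation}
Proposition~\ref{prop:main} below shows that $u$ is well defined and bounded.

\subsection{Main Results}

\begin{theorem}[{\cite[Theorem 1]{IKKL26}}]\label{thm}
    Suppose that \ref{A1}--\ref{A4}, \eqref{eq:doubling}, and \eqref{B} hold. For every $T>0$ and $\theta_0\in\MO\cap L^1(\R^2)$, any two weak solutions of \eqref{AS} in $L^\infty([0,T];\MO\cap L^1(\R^2))$ coincide.
\end{theorem}

Our hypotheses are formally weaker than those of \cite{IKKL26}. When $\bfv\ne0$, that paper also requires $\widetilde\varphi(d):=\varphi(d)+\int_0^d\varphi(r)r^{-1}\ud r$ to be an Osgood modulus. This turns out to follow from the other assumptions (Remark~\ref{rem}). We also make no use of the sub-algebraic growth of $\varphi$ assumed there.

For the main examples $\kappa(r)$ is comparable to $r^{-1-\alpha}$, with $\alpha=0$ for Euler, $0<\alpha<1$ for $\alpha$-SQG, and $\alpha=1$ for SQG and IPM. Then \eqref{B} holds for $\varphi(r)=r^\alpha$, which gives uniqueness for integrable scalars in BMO, $C^\alpha$, and $C^{0,1}$, respectively. It still holds for $\varphi(r)=r^\alpha\log\log(10+1/r)$. See \cite{IKKL26} for further examples.

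\subsection{Proof of the Main Theorem and Idea of Proof}

The theorem follows from one estimate, which we prove in Section~\ref{sec2}.

\begin{proposition}\label{prop:main}
    Assume \ref{A1}--\ref{A4}, \eqref{eq:doubling}, and \eqref{B}. For $f\in X$, the field $\calK[f]$ is well defined, continuous, and divergence-free, and $\nrm{\calK[f]}_{L^\infty}\le C\nrm{f}_X$. If $S$ is a measure-preserving homeomorphism of $\R^2$ with $|S(y)-y|\le d$ for all $y$, and if $g:=f\circ S$ belongs to $X$, then
    \begin{equation}\label{eq:main}
        \nrm{\calK[f]-\calK[g]}_{L^\infty}\le C\bigl(\nrm{f}_X+\nrm{g}_X\bigr)\,\mu(d).
    \end{equation}
\end{proposition}

The regularity of the velocity needs no separate proof. Since $\calK$ commutes with translations, the choice $S(y)=y+h$ in \eqref{eq:main} gives
\begin{equation}\label{eq:modulus}
    |\calK[f](x+h)-\calK[f](x)|\le C\nrm{f}_X\,\mu(|h|).
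\end{equation}

Like \cite{IKKL26}, we also use the following known fact about linear transport, in which the representation formula is due to Ambrosio and Bernard \cite[Theorem 1]{AB08}. A short proof is included in Appendix~\ref{app}.

\begin{proposition}\label{prop:linear}
    Let $u$ be a bounded, measurable, divergence-free field on $[0,T]\times\R^2$ with $|u_t(x)-u_t(y)|\le\omega(|x-y|)$. Here $\omega$ is continuous and nondecreasing, vanishes only at $0$, and satisfies $\int_0^1\mathrm{d}r/\omega(r)=\infty$. Then the equation $\Phi_t(x)=x+\int_0^tu_s(\Phi_s(x))\ud s$ defines a unique flow of measure-preserving homeomorphisms. If $\theta\in L^\infty([0,T];L^1)$ and $\theta_0\in L^1$ satisfy \eqref{eq:weak}, then $\theta_t\circ\Phi_t=\theta_0$ for almost every $t$.
\end{proposition}

\topic{Proof of the Main Theorem}
Let $\theta$ and $\rho$ be weak solutions with datum $\theta_0$, and let $u=\calK[\theta]$ and $\tilde u=\calK[\rho]$. After a change on a null set of times, $\nrm{\theta_t}_X+\nrm{\rho_t}_X\le M$ for all $t$ and some $M>0$. By Proposition~\ref{prop:main} and \eqref{eq:modulus}, Proposition~\ref{prop:linear} applies to both velocities with $\omega=CM\mu$. Call their flows $\Phi$ and $\Psi$, and set
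\[
    d(t):=\nrm{\Phi_t-\Psi_t}_{L^\infty},\qquad S_t:=\Phi_t\circ\Psi_t^{-1}.
\]
The function $d$ is finite and continuous because the velocities are bounded. The map $S_t$ preserves measure and moves each point by at most $d(t)$. For almost every $t$ we have $\theta_t\circ S_t=\theta_0\circ\Psi_t^{-1}=\rho_t$, so \eqref{eq:modulus} and \eqref{eq:main} give
\[
    |u_t(\Phi_t(x))-\tilde u_t(\Psi_t(x))|
    \le|u_t(\Phi_t(x))-u_t(\Psi_t(x))|+\nrm{u_t-\tilde u_t}_{L^\infty}
    \le CM\mu(d(t)).
\]
Hence $d(t)\le CM\int_0^t\mu(d(s))\ud s$. By \eqref{B} and Osgood's lemma \cite[Lemma 3.4]{BCD11}, $d\equiv0$. Therefore $S_t$ is the identity, and $\theta_t=\rho_t$ for almost every $t$. \qed

\topic{Idea of Proof}
The integrand of \eqref{eq:mu} is the contribution of the part of $\calK$ that lives at scale $r$. This part is a mean-zero kernel, so it sees only the oscillation of $f$, and it contributes at most $r\kappa(r)\varphi(r)$. If the kernel is also smooth, then a displacement $d<r$ changes it by a relative amount $d/r$, and the bound for the difference improves to $d\,\kappa(r)\varphi(r)$. The boundary layers in \cite{IKKL26} come from the jumps of the indicator functions of annuli, and a smooth kernel has no jumps.

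The tools are classical. Smooth mean-zero decompositions are standard for singular integrals \cite{Ste93}. Subtracting a local average at each scale is the usual way to exploit mean oscillation \cite{Spa65,Pee66}, and is also done in \cite{IKKL26}. Moving a measure-preserving map onto a smooth kernel is in the spirit of Vishik's composition estimate \cite{Vis98}. Our contribution is the observation that these tools give \eqref{eq:main} directly, local term included.

\subsection*{Organization of the paper}
Section~\ref{sec2} proves Proposition~\ref{prop:main}. Appendix~\ref{app} proves Proposition~\ref{prop:linear}, and can be skipped by a reader who accepts that known result.

\section{Proof of Proposition \ref{prop:main}}\label{sec2}

Let $f$, $g$, $S$, and $d$ be as in the proposition. We start with a single scale.

\begin{lemma}\label{lem:scale}
    Let $0<r\le1$, and let $k$ be supported in $\overline{B_r}$ with $\int k=0$ and $|k|\le A$. Then
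    \begin{equation}\label{eq:size}
        \nrm{k*f}_{L^\infty}\le\pi A\,r^2\varphi(r)\,[f].
    \end{equation}
    If in addition $k\in C^1(\R^2)$ and $|\nabla k|\le A/r$, then
    \begin{equation}\label{eq:diff}
        \nrm{k*f-k*g}_{L^\infty}\le CA\,r\varphi(r)\min\{r,d\}\,\bigl([f]+[g]\bigr).
    \end{equation}
\end{lemma}

\begin{proof}
For every constant $c$ we have $k*f(x)=\int k(x-y)(f(y)-c)\ud y$. The choice $c=\avg{f}_{B(x,r)}$ proves \eqref{eq:size}. Applying \eqref{eq:size} to $f$ and to $g$ proves \eqref{eq:diff} when $d\ge r$.

When $d<r$, take $c=\avg{g}_{B(x,2r)}$ for both functions, and substitute $y\mapsto S(y)$ in the integral for $f$:
\[
    k*f(x)-k*g(x)=\int_{\R^2}\bigl(k(x-S(y))-k(x-y)\bigr)\bigl(g(y)-c\bigr)\ud y .
\]
The first factor is bounded by $Ad/r$ and vanishes for $y\notin B(x,2r)$. So the integral is at most $4\pi A\,rd\,\varphi(2r)[g]$ in absolute value, and \eqref{eq:doubling} gives \eqref{eq:diff}.
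\end{proof}

Next we split $\calK$ into such pieces. Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$, $\chi=1$ on $B_{1/2}$, and $\int\chi=1$. This is possible since $|B_{1/2}|<1<|B_1|$. Put $\chi_r(z):=\chi(z/r)$ and $\eta_r:=r^{-2}\chi_r$, and define the smooth kernels
\[
    K_r:=\bfv\,\eta_r+(1-\chi_r)K,\qquad
    k_r:=-\partial_rK_r=K\,\partial_r\chi_r-\bfv\,\partial_r\eta_r .
\]
By \ref{A2} and \ref{A4}, $K_1$ is bounded and Lipschitz.

\begin{lemma}\label{lem:decomp}
    For $0<r<1$, the kernel $k_r$ is supported in $\overline{B_r}$ and satisfies
    \begin{equation}\label{eq:kr}
        \int k_r=0,\qquad |k_r|+r|\nabla k_r|\le C\,\frac{\kappa(r)}{r}.
    \end{equation}
    For $f\in X$, the principal value defining $\calK[f]$ exists, and
    \begin{equation}\label{eq:decomp}
        \calK[f]=K_1*f+\int_0^1k_r*f\ud r\qquad\text{almost everywhere},
    \end{equation}
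    where the integral converges absolutely and uniformly.
\end{lemma}

\begin{proof}
We first bound $\bfv$. Test the identity $\operatorname{div}(\bfv\delta_0+\mathrm{p.v.}\,K)=0$ against $(\bfv\cdot z)\chi_r(z)$. Since $\mathrm{p.v.}\int K\chi_r=0$ by \ref{A3}, the result is
\[
    |\bfv|^2+\int_{\R^2}(\bfv\cdot z)\,K(z)\cdot\nabla\chi_r(z)\ud z=0 .
\]
The integrand is supported in $r/2\le|z|\le r$, where it is bounded by $C|\bfv|\kappa(r)$. Hence
\begin{equation}\label{eq:v}
    |\bfv|\le Cr^2\kappa(r)\qquad\text{for } 0<r<1.
\end{equation}

The function $\partial_r\chi_r$ is radial and is supported in the same annulus, and $|\partial_r\chi_r|+r|\nabla\partial_r\chi_r|\le C/r$. So $K\partial_r\chi_r$ satisfies \eqref{eq:kr} by \ref{A2}--\ref{A4}. The function $\partial_r\eta_r$ is supported in $\overline{B_r}$ and has integral zero, and $|\partial_r\eta_r|+r|\nabla\partial_r\eta_r|\le C/r^3$. So $\bfv\,\partial_r\eta_r$ satisfies \eqref{eq:kr} by \eqref{eq:v}.

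By \eqref{eq:size} and \eqref{eq:kr}, $\int_0^1\nrm{k_r*f}_{L^\infty}\ud r\le C\mu(1)[f]$. Since $K_\eps=K_1+\int_\eps^1k_r\ud r$, the functions $K_\eps*f$ converge uniformly to the right side of \eqref{eq:decomp} as $\eps\to0$. On the other hand,
\[
    K_\eps*f=\bfv\,\eta_\eps*f+\bigl(K\mathbf 1_{\R^2\setminus B_\eps}\bigr)*f+\bigl(K(\mathbf 1_{B_\eps}-\chi_\eps)\bigr)*f .
\]
The first term tends to $\bfv f$ almost everywhere. The last kernel has mean zero and is bounded by $C\kappa(\eps)$. By \eqref{eq:size}, the last term is therefore at most $C\eps^2\kappa(\eps)\varphi(\eps)[f]\le C\mu(\eps)[f]$, which tends to $0$. Thus the middle term converges almost everywhere, and \eqref{eq:decomp} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The right side of \eqref{eq:decomp} is continuous and bounded by $C\nrm{f}_X$, and we take it as the representative of $\calK[f]$. For $\zeta\in C_c^\infty$ we have $\zeta*f\in C^\infty\cap X$, and \eqref{eq:decomp} gives $\zeta*\calK[f]=\calK[\zeta*f]$. This field is divergence-free by \ref{A1}, and hence so is $\calK[f]$.

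Since $K_1$ is bounded and Lipschitz, the substitution $y\mapsto S(y)$ gives
\[
    |K_1*f(x)-K_1*g(x)|\le\int_{\R^2}|K_1(x-S(y))-K_1(x-y)|\,|g(y)|\ud y\le C\min\{1,d\}\nrm{g}_{L^1}.
\]
Now apply \eqref{eq:diff} to each $k_r$, with $A=C\kappa(r)/r$. By \eqref{eq:decomp},
\[
    \nrm{\calK[f]-\calK[g]}_{L^\infty}\le C\min\{1,d\}\nrm{g}_{L^1}
    +C\bigl([f]+[g]\bigr)\int_0^1\min\{r,d\}\,\kappa(r)\varphi(r)\ud r .
\]
The integral is $\mu(d)$, and \eqref{eq:mulower} absorbs the first term. This proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem}
If $\bfv\ne0$, then \eqref{eq:v} says that $r^{-1}\le Cr\kappa(r)$. Together with \eqref{eq:doubling}, this gives $\widetilde\varphi(d)\le C\int_0^dr\kappa\varphi\ud r\le C\mu(d)$ for $d<1$. So \eqref{B} implies the Osgood condition for $\widetilde\varphi$. The same bound explains why $\bfv\theta$ and $K*\theta$ share one Osgood modulus, which is needed to construct the flow.
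\end{remark}

\appendix
\section{Appendix: Proof of Proposition \ref{prop:linear}}\label{app}

The representation formula was proved for log-Lipschitz fields by Bahouri and Chemin \cite{BC94}. For Osgood fields it was proved in \cite{AB08} by Smirnov's decomposition of currents, and in \cite{CJMO19} by optimal transport. We use the classical duality method, with the velocity mollified at a scale that depends on time. This is akin to the time-dependent loss of regularity in \cite{BC94}.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By Osgood's theorem for ordinary differential equations \cite[Chapter 3]{BCD11}, integral curves of $u$ exist, are unique in both time directions, and depend continuously on their starting point. So $\Phi_t$ is a well-defined homeomorphism.

Fix $\tau\in(0,T]$ and $\delta>0$, and let $L:=\nrm{\nabla\chi}_{L^1}$. Because $1/\omega$ is not integrable at $0$, the relation
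\[
    \int_{\eps(t)}^\delta\frac{\mathrm{d}r}{\omega(r)}=2L(\tau-t)
\]
defines a $C^1$ function $\eps:[0,\tau]\to(0,\delta]$ with $\eps'=2L\omega(\eps)$ and $\eps(\tau)=\delta$. The field $w_t:=\eta_{\eps(t)}*u_t$ is divergence-free, has bounded spatial derivatives of all orders, and satisfies
\[
    |u_t-w_t|\le\omega(\eps)=\frac{\eps'}{2L},\qquad
    |\nabla w_t|\le\frac{L\omega(\eps)}{\eps}=\frac{\eps'}{2\eps}.
\]
Let $Y_t$ be the flow map of $w$ from time $t$ to time $\tau$. It is a smooth measure-preserving map, Lipschitz in $t$, with $Y_\tau=\mathrm{id}$ and $\partial_tY+(w\cdot\nabla)Y=0$. Gronwall's inequality gives $|\nabla Y_t|\le(\delta/\eps(t))^{1/2}$. Hence $R:=\partial_tY+(u\cdot\nabla)Y=((u-w)\cdot\nabla)Y$ satisfies
\begin{equation}\label{eq:R}
    \int_0^\tau\nrm{R_t}_{L^\infty}\ud t\le\frac{\delta^{1/2}}{2L}\int_0^\tau\frac{\eps'(t)}{\eps(t)^{1/2}}\ud t\le\frac{\delta}{L}.
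\end{equation}
The time derivative of $Y_t(\Phi_t(x))$ is $R_t(\Phi_t(x))$, so \eqref{eq:R} yields $\nrm{\Phi_\tau-Y_0}_{L^\infty}\le\delta/L$. Thus $\Phi_\tau$ is a uniform limit of measure-preserving maps. Testing with compactly supported continuous functions shows that it preserves measure.

Now let $\tau<T$ be a Lebesgue point of $t\mapsto\theta_t\in L^1(\R^2)$, and let $\psi\in C_c^\infty(\R^2)$. Since $\theta$ and $\theta u$ are integrable, \eqref{eq:weak} extends by mollification to compactly supported Lipschitz test functions. Use $\zeta_t=(\psi\circ Y_t)\min\{1,(\tau-t)/h\}$ for $t\le\tau$, extended by zero, and let $h\to0$. By \eqref{eq:R},
\[
    \left|\int\theta_\tau\psi\ud x-\int\theta_0\,(\psi\circ Y_0)\ud x\right|
    =\left|\int_0^\tau\!\!\int\theta\,\nabla\psi(Y)\cdot R\ud x\ud t\right|
    \le\nrm{\theta}_{L^\infty_tL^1_x}\nrm{\nabla\psi}_{L^\infty}\frac{\delta}{L}.
\]
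Letting $\delta\to0$ gives $\int\theta_\tau\psi=\int\theta_0\,(\psi\circ\Phi_\tau)$ for every $\psi$. As $\Phi_\tau$ preserves measure, this means that $\theta_\tau\circ\Phi_\tau=\theta_0$.
\end{proof}

\end{document}
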